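\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathrm{Self}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\preq}{\preccurlyeq}

\begin{document}

\title{A short proof of Mesyan's classification of self-map monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $E$ be the monoid of all maps from a countably infinite set to
itself, and call two submonoids equivalent if adjoining some finite
subset of $E$ to both makes them equal. Mesyan proved that there
are five equivalence classes of closed submonoids having large
stabilizers and dense a.e.\ injective maps, and that the class of
such a monoid can be read off from the forward orbits of its
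stabilizers. We give a short, self-contained proof of this theorem.
One lemma, with a proof of a few lines, takes the place of the tree
constructions in the original argument, and no results about
permutation groups are needed.
\end{abstract}

\section{Introduction}

Let $E = \E(\Omega)$ be the monoid of all maps from a countably
infinite set $\Omega$ to itself, with the function topology (that
of pointwise convergence). For submonoids $M_1, M_2 \subseteq E$,
write $M_1 \approx M_2$ when $M_1 \cup U$ and $M_2 \cup U$ generate
the same monoid for some finite $U \subseteq E$. The corresponding
relation for subgroups of $\Sym(\Omega)$ is due to Bergman and
Shelah~\cite{BS}, who found that it divides the closed subgroups
into four classes.

There are infinitely many classes of closed submonoids of $E$, but
Mesyan~\cite{M} obtained a finite classification under two further
hypotheses. One is that the monoid has \emph{large stabilizers}: it
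is $\approx$ to its pointwise stabilizer of each finite set. The
other is that its \emph{a.e.\ injective} elements, those that are
injective outside a finite set, are dense in it. The main theorem
of that paper, \cite[Theorem~41]{M}, sorts these monoids into five
classes according to the forward orbits of their stabilizers. Our
purpose is to give a simpler proof of this result, which is
Theorem~\ref{main} below.

The hard part is to show that a monoid $M$ whose stabilizers have
large forward orbits generates many maps. In~\cite{M} this is done
by four recursive constructions, each of which builds a tree of
products of elements of $M$, together with three lemmas that
extract the desired maps from such trees. We instead choose, at the
outset, one a.e.\ injective element of $M$ extending each finite
restriction of an element of $M$. In an approximation process, the
product formed so far can always be exchanged for one of these
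representatives, so there is no need to keep track of products
(Lemma~\ref{key}). Two of the four cases then come down to picking
distinct points from sufficiently large sets, and the other two to
one observation about a forward orbit of maximal size. For the
bounds in the other direction, a computation with binary digits
(Lemma~\ref{upper}(ii)) removes the appeal made in~\cite{M} to
Theorems 13, 15, and 16 of~\cite{BS}. We also have no need of the
preliminary classification of monoids defined by preorders, or of
Sierpi\'nski's two-generator theorem.

Several ingredients come from the earlier proofs. Passing to a
limit after multiplying by elements of smaller and smaller
stabilizers is the method of~\cite{BS} and~\cite{M}. The use of an
orbit of maximal size comes from \cite[Theorem~15]{BS}, as adapted
to monoids in \cite[Lemma~37]{M}. Other borrowings are noted where
they occur. All citations are for credit only, and everything that
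we use is proved here.

Earlier, Howie, Ru\v{s}kuc, and Higgins~\cite{HRH} had shown that
$\Sym(\Omega) \approx E$. The relation $\approx$ on general
subsemigroups of $E$ is studied further by Mesyan, Mitchell,
Morayne, and P\'eresse~\cite{MMMP}, whose Section~3 also works with
the finite restrictions of the elements of a closed set, for a
different purpose. Its analog for symmetric inverse monoids is
considered in~\cite{H}. We know of no previous proof of the
classification other than the one in~\cite{M}.

\section{Five sets of maps}

We identify $\Omega$ with $\omega = \{0, 1, 2, \dots\}$. Maps act
on the right, so in a product $fg$ the map $f$ is applied first.
For $T \subseteq E$, let $T^n$ be the set of products of $n$
elements of $T$, with $T^0 = \{1\}$, and let $\langle T \rangle =
\bigcup_{n \in \omega} T^n$. The \emph{forward orbit} of $\alpha
\in \Omega$ under $T$ is $(\alpha)T = \{(\alpha)g : g \in T\}$.

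It is convenient to compare arbitrary subsets $T, T' \subseteq E$.
Write $T \preq T'$ if $T \subseteq \langle T' \cup U \rangle$ for
some finite $U \subseteq E$. This relation is reflexive and
transitive. Write $T \approx T'$ if it holds in both directions
(for submonoids, this agrees with the definition above), and $T
\prec T'$ if $T \preq T'$ but $T' \not\preq T$.

\begin{definition}\label{models}
For sets $C_j \subseteq \Omega$ $(j \in \omega)$, we regard
$\prod_j C_j$ as the set of all $g \in E$ with $(j)g \in C_j$ for
every $j$. Put
\begin{gather*}
P_1 = E, \qquad P_2 = \prod_j \{0, \dots, j\}, \qquad
P_3 = \prod_j \{2j, 2j+1\},\\
P_4 = \prod_j \{0, j\}, \qquad P_5 = \{1\}.
\end{gather*}
\end{definition}

These sets will represent the five classes. Parts (i) and (iii) of
the next lemma are taken from the proofs of \cite[Lemmas 14
and~25]{M}.

\begin{lemma}\label{upper}
Let $T \subseteq E$ be nonempty.
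\begin{enumerate}
\item[\rm{(i)}] If the forward orbits of $T$ are finite, then $T
\preq P_2$.
\item[\rm{(ii)}] If their sizes have a finite upper bound, then $T
\preq P_3$.
\item[\rm{(iii)}] If $T$ fixes a finite set $\Sigma$ pointwise, and
$(\alpha)T \subseteq \Sigma \cup \{\alpha\}$ for all $\alpha$, then
$T \preq P_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take an injective $f \in E$ with $(\alpha)f \geq
\max\,(\alpha)T$ for all $\alpha$. Then $T \subseteq fP_2$.

(ii) For each $n$, the intervals $I_n(\alpha) = \{2^n\alpha, \dots,
2^n\alpha + 2^n - 1\}$ partition $\Omega$. Let $W_n = \prod_\alpha
I_n(\alpha)$. If $w \in W_{n+1}$, then the map $v : \alpha \mapsto
\lfloor (\alpha)w/2 \rfloor$ lies in $W_n$, and so is injective.
Hence $w = vp$ for some $p \in P_3$, namely one that appends to
each $(\alpha)v$ the last binary digit of $(\alpha)w$. Since $W_0 =
\{1\}$, it follows that $W_n \subseteq P_3^n$. Now take $n$ with
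$|(\alpha)T| \leq 2^n$ for all $\alpha$, and let $h \in E$ map each
$I_n(\alpha)$ onto $(\alpha)T$. Then $T \subseteq W_nh \subseteq
P_3^nh$.

(iii) Let $g \in T$. For $\gamma \in \Sigma$, let $z_\gamma$ send
to $\gamma$ the points that $g$ sends to $\gamma$, and fix all
others. Each $z_\gamma$ fixes $\Sigma$ pointwise, so $g$ is the
product of the $z_\gamma$, in any order. Also $z_\gamma \in
s_\gamma P_4 s_\gamma$, where $s_\gamma$ is the transposition of
$0$ and $\gamma$ (and $s_0 = 1$). Thus $T \subseteq \langle P_4
\cup \{s_\gamma : \gamma \in \Sigma\} \rangle$.
\end{proof}

We separate the five sets by shortened forms of the arguments for
\cite[Theorem~9 and Lemma~26]{M}.

\begin{proposition}\label{chain}
$P_5 \prec P_4 \prec P_3 \prec P_2 \prec P_1$.
\end{proposition}

\begin{proof}
The relations $P_5 \preq P_4$ and $P_2 \preq P_1$ are inclusions,
and $P_4 \preq P_3 \preq P_2$ by Lemma~\ref{upper}. To see that
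none can be reversed, fix a finite set $U \subseteq E$.

Let $T = P_2 \cup U$. Each set $(n)T^n$ is finite, so some $g \in
P_1$ satisfies $(n)g \notin (n)T^n$ for all $n$. Then $g \notin
\langle T \rangle$.

Next let $T = P_3 \cup U$, and put $r = |U| + 2$. Each set
$(r^n)T^n$ has at most $r^n$ elements, whereas $P_2$ allows $r^n +
1$ values at the point $r^n$. So some $g \in P_2$ satisfies $(r^n)g
\notin (r^n)T^n$ for all $n$, and again $g \notin \langle T
\rangle$.

Now consider an injective map $g = u_0z_1u_1 \cdots z_nu_n$, where
$u_i \in \langle U \rangle$ and $z_i \in P_4$. Each of the $n$
initial products $u_0z_1 \cdots u_{i-1}z_i$ is injective, and so
sends at most one point to $0$. As $z_i$ fixes whatever it does not
send to $0$, the maps $g$ and $u_0u_1 \cdots u_n$ differ at no more
than $n$ points. Therefore $\langle P_4 \cup U \rangle$ contains
only countably many injective maps, while $P_3$ is an uncountable
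set of injective maps.

Finally, $P_4$ is uncountable and $\langle P_5 \cup U \rangle$ is
countable.
\end{proof}

\section{Stabilizers}

For a submonoid $M \subseteq E$ and a set $\Sigma \subseteq
\Omega$, let $M_{(\Sigma)}$ consist of the elements of $M$ that fix
every point of $\Sigma$. When $\Sigma$ is finite, we consider the
following properties.
\begin{enumerate}
\item[(a)] The forward orbits of $M_{(\Sigma)}$ are finite.
\item[(b)] Their sizes have a finite upper bound.
\item[(c)] $(\alpha)M_{(\Sigma)} \subseteq \Sigma \cup \{\alpha\}$
for all $\alpha \in \Omega$.
\item[(d)] $M_{(\Sigma)} = \{1\}$.
\end{enumerate}
Each property implies those before it, and remains true when
$\Sigma$ is replaced by a larger finite set.

\begin{definition}\label{types}
A submonoid $M \subseteq E$ has \emph{type} $1$ if {\rm(a)} fails
for every finite $\Sigma$. Otherwise it has \emph{type} $2$, $3$,
$4$, or $5$, according as the last of these properties that holds
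for some finite $\Sigma$ is {\rm(a)}, {\rm(b)}, {\rm(c)}, or
{\rm(d)}.

We call $M$ \emph{admissible} if it is closed in $E$ and its a.e.\
injective elements are dense in it.
\end{definition}

Lemma~\ref{upper}, together with the trivial cases $t = 1$ and $t =
5$, shows that
\begin{equation}\label{above}
\text{if $M$ has type $t$, then $M_{(\Sigma)} \preq P_t$ for some
finite $\Sigma$.}
\end{equation}
For finite $\Sigma$, the monoid $M_{(\Sigma)}$ has the same type as
$M$, because $(M_{(\Sigma)})_{(\Gamma)} = M_{(\Sigma \cup
\Gamma)}$. It is also closed and open in $M$, and hence is
admissible if $M$ is. So in proving that $P_t \preq M$ for an
admissible $M$ of type $t$, we are free to replace $M$ by
$M_{(\Sigma)}$.

\section{Lower bounds}

Throughout this section $M$ is an admissible submonoid of $E$. For
each finite $\Gamma \subseteq \Omega$, density allows us to fix a
set $K(\Gamma) \subseteq M$ of a.e.\ injective maps such that every
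element of $M$ agrees on $\Gamma$ with exactly one member of
$K(\Gamma)$. The set $K(\Gamma)$ is countable, and it is finite if
the forward orbits of $M$ are finite. Whenever points $\alpha_0,
\dots, \alpha_{j-1} \in \Omega$ have been chosen, we write
\[
\Gamma_j = \{0, \dots, j-1\} \cup \{\alpha_0, \dots,
\alpha_{j-1}\}.
\]

\begin{lemma}\label{key}
Suppose that $\alpha_j \in \Omega$, $C_j \subseteq \Omega$ $(j \in
\omega)$, and $h \in E$ satisfy
\begin{equation}\label{onto}
C_j \subseteq (\alpha_j)M_{(\Gamma_j)}kh \quad \text{for all $j \in
\omega$ and $k \in K(\Gamma_j)$.}
\end{equation}
Then $\prod_j C_j \subseteq fMh$, where $f$ is the map $j \mapsto
\alpha_j$. In particular, $\prod_j C_j \preq M$.
\end{lemma}

\begin{proof}
Let $p \in \prod_j C_j$, and put $g_0 = 1$. Given $g_j \in M$, let
$k \in K(\Gamma_j)$ agree with $g_j$ on $\Gamma_j$.
By~\eqref{onto}, there is $g_{j+1} \in M_{(\Gamma_j)}k \subseteq M$
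with $(\alpha_j)g_{j+1}h = (j)p$. This map agrees on $\Gamma_j$
with $k$, and hence with $g_j$. The sets $\Gamma_j$ increase to
$\Omega$, so the $g_j$ converge to a map $g$ that agrees with each
$g_j$ on $\Gamma_j$, and $g \in M$ because $M$ is closed. Since
$\alpha_j \in \Gamma_{j+1}$, we have $(j)fgh = (\alpha_j)g_{j+1}h =
(j)p$ for all $j$.
\end{proof}

It remains to find the points $\alpha_j$ and the map $h$. When the
forward orbits are unbounded, there is enough room to prescribe
each required value of $h$ at a point of its own (cf.\
\cite[Lemma~18]{M}).

\begin{proposition}\label{unbounded}
If $M$ has type $t \in \{1, 2\}$, then $P_t \preq M$.
\end{proposition}

\begin{proof}
Write $P_t = \prod_j C_j$. We will choose the $\alpha_j$, and then
pairwise distinct points
\[
\xi(j,k,c) \in (\alpha_j)M_{(\Gamma_j)}k \qquad (j \in \omega,\ k
\in K(\Gamma_j),\ c \in C_j).
\]
Any $h \in E$ that sends each $\xi(j,k,c)$ to $c$ then
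satisfies~\eqref{onto}, and Lemma~\ref{key} applies.

If $t = 1$, choose the $\alpha_j$ recursively so that
$(\alpha_j)M_{(\Gamma_j)}$ is infinite. The image of this set under
an a.e.\ injective map $k$ is still infinite. There are countably
many triples $(j,k,c)$, so we can list them in a sequence and
assign to each a point not used before.

If $t = 2$, we may assume, by passing to a stabilizer, that the
forward orbits of $M$ are finite. Once $\alpha_0, \dots,
\alpha_{j-1}$ are chosen, the number $n_j$ of triples with first
entry at most $j$ is determined and finite. There is also a finite
set $\Delta$ outside which every $k \in K(\Gamma_j)$ is injective.
Since (b) fails for $\Gamma_j$, we can choose $\alpha_j$ with
$|(\alpha_j)M_{(\Gamma_j)}| \geq n_j + |\Delta|$. Then
$|(\alpha_j)M_{(\Gamma_j)}k| \geq n_j$ for all $k \in K(\Gamma_j)$.
So if we treat the triples in order of their first entries, an
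unused point is again always available.
\end{proof}

When the forward orbits are bounded, we look instead for one that
is mapped onto itself by every $k \in K(\Gamma_j)$.

\begin{proposition}\label{bounded}
If $M$ has type $t \in \{3, 4\}$, then $P_t \preq M$.
\end{proposition}

\begin{proof}
For finite $\Delta \subseteq \Omega$, let $\mu(\Delta) =
\sup_\alpha |(\alpha)M_{(\Delta)} \setminus \Delta|$. This quantity
is at least $1$, and does not increase when $\Delta$ is enlarged.
It is finite exactly when (b) holds for $\Delta$, and equals $1$
exactly when (c) does. So its least value $m$ is finite, with $m
\geq 2$ if $t = 3$, and $m = 1$ if $t = 4$. Take $\Sigma$ with
$\mu(\Sigma) = m$, and replace $M$ by $M_{(\Sigma)}$. Now $M$ fixes
$\Sigma$ pointwise, $\mu(\Delta) = m$ for all finite $\Delta
\supseteq \Sigma$, and
\begin{equation}\label{size}
|(\alpha)M \setminus \Sigma| \leq m \quad \text{for all $\alpha \in
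\Omega$.}
\end{equation}
In particular, the sets $K(\Gamma)$ are finite.

We choose points $\alpha_j$ and $\beta_j$ recursively. At stage
$j$, take a finite set $\Delta \supseteq \Sigma \cup \Gamma_j \cup
\{\beta_0, \dots, \beta_{j-1}\}$ so large that every $k \in
K(\Gamma_j)$ maps $\Omega \setminus \Delta$ injectively into
$\Omega \setminus \Sigma$. This is possible because there are
finitely many such $k$, all a.e.\ injective. Choose $\alpha_j$ so
that the sets
\[
X = (\alpha_j)M_{(\Delta)} \quad \text{and} \quad Y = X \setminus
\Delta
\]
satisfy $|X| \geq 2$ and $|Y| = m$. (If $t = 3$, any point
attaining $\mu(\Delta)$ will do. If $t = 4$, any point moved by
$M_{(\Delta)} \neq \{1\}$ will do.) Note that $\alpha_j \in Y$,
since $M_{(\Delta)}$ moves $\alpha_j$.

By~\eqref{size}, $Y$ is the whole of $(\alpha_j)M \setminus
\Sigma$, and hence $X \setminus Y \subseteq \Sigma$. Each $k \in
K(\Gamma_j)$ belongs to $M$, so it maps $Y$ injectively into
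$(\alpha_j)M \setminus \Sigma = Y$. Thus $k$ permutes the finite
set $Y$ and fixes $X \setminus Y$ pointwise, which gives $(X)k =
X$. Pick $\beta_j \in Y \setminus \{\alpha_j\}$ if $t = 3$, and
$\beta_j \in X \setminus Y$ if $t = 4$. Since $\Gamma_j \subseteq
\Delta$, we obtain
\[
\{\alpha_j, \beta_j\} \subseteq X = (X)k \subseteq
(\alpha_j)M_{(\Gamma_j)}k \quad \text{for all $k \in K(\Gamma_j)$.}
\]

If $t = 3$, the points $\alpha_0, \beta_0, \alpha_1, \beta_1,
\dots$ are distinct, and we let $h$ send $\alpha_j$ to $2j$ and
$\beta_j$ to $2j+1$. If $t = 4$, the $\alpha_j$ are distinct points
outside $\Sigma$ and the $\beta_j$ lie in $\Sigma$, and we let $h$
send $\alpha_j$ to $j$ and $\Sigma$ to $0$. In both cases
Lemma~\ref{key} gives $P_t \preq M$.
\end{proof}

\section{Main results}

We first put the upper and lower bounds together.

\begin{proposition}\label{large}
Let $M \subseteq E$ be an admissible submonoid of type $t$. Then
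$M$ has large stabilizers if and only if $M \preq P_t$, and in that
case $M \approx P_t$.
\end{proposition}

\begin{proof}
For every finite $\Sigma$ we have $P_t \preq M_{(\Sigma)} \subseteq
M$. This is trivial for $t = 5$, and otherwise follows by applying
Proposition~\ref{unbounded} or~\ref{bounded} to $M_{(\Sigma)}$. So
if $M \preq P_t$, then $M \approx M_{(\Sigma)} \approx P_t$ for all
finite $\Sigma$. Conversely, if $M$ has large stabilizers, then $M
\preq P_t$ by~\eqref{above}.
\end{proof}

\begin{theorem}[{\rm Mesyan}]\label{main}
The closed submonoids of $\E(\Omega)$ with large stabilizers and
dense a.e.\ injective maps form exactly five classes under
$\approx$. Every such monoid $M$ satisfies precisely one of the
conditions below, in which $\Sigma$, $\Gamma$, and $\Delta$ range
over finite subsets of $\Omega$, and two such monoids are
equivalent if and only if they satisfy the same condition.
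\begin{enumerate}
\item[\rm{(i)}] Every $M_{(\Sigma)}$ has at least one infinite
forward orbit.

\item[\rm{(ii)}] Some $M_{(\Sigma)}$ has only finite forward
orbits, but no $M_{(\Sigma)}$ has a finite bound on the sizes of
its forward orbits.

\item[\rm{(iii)}] Some $M_{(\Sigma)}$ has a finite bound on the
sizes of its forward orbits, but no pair $\Gamma, \Delta$ satisfies
$(\alpha)M_{(\Delta)} \subseteq \Gamma \cup \{\alpha\}$ for all
$\alpha \in \Omega$.

\item[\rm{(iv)}] Some pair $\Gamma, \Delta$ satisfies
$(\alpha)M_{(\Delta)} \subseteq \Gamma \cup \{\alpha\}$ for all
$\alpha \in \Omega$, but no $M_{(\Sigma)}$ is trivial.

\item[\rm{(v)}] Some $M_{(\Sigma)}$ is trivial.
\end{enumerate}
In these five cases $M$ is $\approx$ to $P_1, \dots, P_5$,
respectively, so the classes are listed in strictly decreasing
order.
\end{theorem}

\begin{proof}
A pair $\Gamma, \Delta$ as in (iv) exists if and only if (c) holds
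for some finite $\Sigma$: take $\Sigma = \Gamma \cup \Delta$ in one
direction, and $\Gamma = \Delta = \Sigma$ in the other. So
conditions (i)--(v) say that $M$ has type $1, \dots, 5$,
respectively. By Proposition~\ref{large}, $M \approx P_t$, where
$t$ is the type of $M$, and by Proposition~\ref{chain}, the $P_t$
form a strictly decreasing chain.

To see that all five classes occur, let $M_t = P_t$ for $t \neq 3$,
and let $M_3$ consist of the maps that send each set $\{2i, 2i+1\}$
into itself. Each $M_t$ is a monoid of the form $\prod_j C_j$ with
$j \in C_j$. It is therefore closed, and its elements that move
only finitely many points are dense in it. Passing to the
stabilizer of $\Sigma$ just replaces $C_j$ by $\{j\}$ for $j \in
\Sigma$, which shows that $M_t$ has type $t$. Finally, $M_t \preq
P_t$ (by Lemma~\ref{upper}(ii) when $t = 3$), so $M_t$ has large
stabilizers, by Proposition~\ref{large}.
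\end{proof}

The version for injective maps, \cite[Corollary~42]{M}, follows.

\begin{corollary}
Let $M \subseteq \E(\Omega)$ be a closed monoid of injective maps
with large stabilizers. Then $M$ falls under {\rm(i)}, {\rm(ii)},
{\rm(iii)}, or {\rm(v)} of Theorem~\ref{main}, and the second
clause of {\rm(iii)} may be replaced by the requirement that no
$M_{(\Sigma)}$ be trivial.
\end{corollary}

\begin{proof}
An injective map that fixes $\Sigma$ pointwise sends no other point
into $\Sigma$. Hence properties (c) and (d) are equivalent for $M$.
\end{proof}

\end{document}
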